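\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lv}{\mathcal{L}}

\title{Bounds on the Quasi-Thermalization of Trapped Weyl Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
In this Letter we bound the steady state reached after a kick by non-interacting Weyl particles in a harmonic trap, or equivalently by atoms in a magnetic quadrupole. Although the motion is partly chaotic, we prove that the heating coefficient along an axial kick lies between $0.187$ and $11/27\simeq0.407$ for every aspect ratio, against $1/9$ for an ergodic gas. The temperatures in the actual quadrupole are therefore anisotropic, and they remain so for kicks of up to $0.94$ times the thermal momentum. The upper bound is optimal to within $1.4\%$, since flat traps exceed $0.402$. We also prove that the two in-plane temperatures become equal in the limits of flat and of almost spherical traps.}

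\begin{document}

\maketitle

\section{Introduction}
The massless fermions described by Weyl in 1929 \cite{Weyl} are now widely studied as excitations of topological semimetals \cite{Armitage}. In a harmonic trap they behave very differently from massive particles, whose center of mass oscillates forever \cite{Kohn}. Suchet {\it et al.} showed that their dynamics maps onto that of atoms in a magnetic quadrupole \cite{Suchet}. After kicking a collisionless lithium cloud, they observed a steady state whose temperature depends on the direction. Their model of this state rests on two assumptions taken from measurements and simulations: (i) the heating stays essentially along the kick, and (ii) the two temperatures in the symmetry plane are equal.

Deriving such properties is difficult because the motion in a quadrupole field is not integrable \cite{Yaremko}, and mixes its degrees of freedom in a complicated way \cite{Surkov}. The most complete analysis is due to Lau {\it et al.} \cite{Lau}. They pointed out that the matrix of heating coefficients is symmetric and obeys a sum rule. They also solved two integrable models, the spherical trap and a flat (``pancake'') trap described by an effective planar potential, and found that the spherical case is singular. For the quadrupole itself they relied on simulations, which show coexisting regular and chaotic orbits and a slight transverse cooling. They left open why the momentum profiles look Gaussian. To our knowledge, no bound establishing the anisotropy has been derived for the trap that is actually used.

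In this Letter, we obtain two-sided bounds that hold for any aspect ratio and require no knowledge of the trajectories. The lower one is a Mazur inequality \cite{Mazur,Suzuki}. The upper one follows from the tensor virial theorem \cite{Binney}. It is almost saturated by flat traps, and it also controls finite kicks and the departure from a Gaussian profile. Finally, we establish property (ii) in two limits. Throughout, the long-time limit is taken first, on the exact dynamics.

\section{Mapping}
We consider Weyl particles of positive helicity in an axially symmetric trap of aspect ratio $\lambda>0$,
\be
H_+=c|\bm P|+\frac k2\left(X^2+Y^2+\lambda^2Z^2\right).
\ee
As in ref.~\cite{Suchet}, the motion is classical and Majorana-Klein losses are neglected. The exchange of positions and momenta introduced there turns $H_+$ into the energy of an atom in a linear trap. We set the atomic mass, the radial force and the initial thermal energy $k_BT_0$ to one, so that
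\be
E=\frac{p^2}{2}+V,\qquad V=|\bm\xi|,\qquad \bm\xi=(x,y,\lambda z).
\ee
The quadrupole corresponds to $\lambda=2$. The temperature $T_i$ is the long-time limit of the second moment of the atomic momentum (resp. Weyl position) along $i$, and $T_\perp=(T_x+T_y)/2$.

With $\bm u=\bm\xi/V$, the time derivative along a trajectory is $\Lv=\Lv_\perp+\lambda\Lv_\parallel$, where
\be
\Lv_\perp=\sum_{i=x,y}(p_i\partial_{\xi_i}-u_i\partial_{p_i}),\quad
\Lv_\parallel=p_z\partial_{\xi_z}-u_z\partial_{p_z}.
\ee
Almost every orbit has angular momentum $L_z\neq0$, and thus avoids the axis $\rho=(x^2+y^2)^{1/2}=0$.

We write $\av{\cdot}$ for the average with weight $e^{-E}d^3\bm\xi\,d^3\bm p$, and $\|A\|^2=\av{A^2}$. This weight does not depend on $\lambda$. Under it $\bm p$ is a standard Gaussian vector, $\bm u$ is uniform on the sphere, $\av{V^n}=(n+2)!/2$, and these three variables are independent. The dynamics is unchanged by the scaling $(\bm\xi,\bm p,t)\to(s\bm\xi,\sqrt s\,\bm p,\sqrt s\,t)$. Any scale-invariant function is statistically independent of $E$, whose moments are
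\be
\av{E^a}=\Gamma(a+9/2)/\Gamma(9/2).\label{eq:moments}
\ee

By the mean ergodic theorem, the time average $\overline A$ is the orthogonal projection of $A$ on the conserved functions. It commutes with rotations about $\bm z$, with the reflection in the plane $z=0$, and with $\bm p\to-\bm p$. If the initial distribution is the thermal one multiplied by $g$, and $\|g\|$ and $\|A\|$ are finite, then
\be
\lim_{t\to\infty}\av{g\,A(t)}=\av{g\,\overline A}.\label{eq:limit}
\ee
This is a case of a theorem of Kozlov and Treschev \cite{Kozlov}, whose argument is short. By density, we may take $g=g_1(E)g_2$ and $A=A_1(E)A_2$, with $g_2$ and $A_2$ scale invariant. The left-hand side is then the limit of $\int d\mu(\omega)\av{g_1A_1e^{i\omega t/\sqrt E}}$, where $\mu$ is the finite spectral measure of the pair $g_2,A_2$ on the shell $E=1$. By the Riemann-Lebesgue lemma, only $\omega=0$ survives.

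Since $\xi_ip_i$ is bounded on each orbit, its time derivative averages to zero. This gives the virial relations
\be
\overline{p_i^2}=\overline{Vu_i^2},\qquad \overline{p^2}=\overline V=2E/3.\label{eq:virial}
\ee
We introduce $B=p_z^2-p^2/3$ and $C=p_x^2-p_y^2$, for which
\be
\overline{p_z^2}=\frac{2E}9+\overline B,\qquad
\overline{p_{x,y}^2}=\frac{2E}9-\frac{\overline B}2\pm\frac{\overline C}2.\label{eq:split}
\ee
Both $\overline B$ and $\overline C$ are orthogonal to every function of $E$. They are also orthogonal to each other, because a quarter turn about $\bm z$ changes the sign of $C$ only. Their weights
\be
\gamma=\|\overline B\|^2,\qquad\gamma_\perp=\|\overline C\|^2
\ee
measure how well an orbit remembers a direction. Both would vanish if the motion were ergodic on each energy shell.

\section{Results}
A momentum kick $\eta$ along the axis $j$ corresponds to $g=e^{\eta p_j-\eta^2/2}$ and brings an energy $\Delta E=\eta^2/2$. We expand $g$ in eq.~(\ref{eq:limit}), where odd orders drop out by time reversal. This gives $T_i=1+\alpha_{ij}\eta^2+O(\eta^4)$, where $2\alpha_{ij}$ is the covariance of $\overline{p_i^2}$ and $\overline{p_j^2}$. From eq.~(\ref{eq:split}),
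\be
\begin{gathered}
\alpha_{zz}=\frac19+\frac\gamma2,\qquad \alpha_{xz}=\alpha_{zx}=\frac19-\frac\gamma4,\\
\alpha_{xx}=\frac19+\frac{\gamma+\gamma_\perp}8,\qquad \alpha_{yx}=\frac19+\frac{\gamma-\gamma_\perp}8 .
\end{gathered}\label{eq:matrix}
\ee
These expressions contain the symmetry and the sum rule of ref.~\cite{Lau}, whose matrix $\Theta$ equals $2\alpha$. Complete axial-radial decoupling would mean $\gamma=4/9$, and property (ii) holds if $\gamma_\perp=0$.

Our main result is that, {\it for every aspect ratio},
\be
\gamma_-\le\gamma\le\gamma_+,\qquad\gamma_-=0.1535\ldots,\quad\gamma_+=16/27,\label{eq:main}
\ee
so that
\be
0.187<\alpha_{zz}\le\frac{11}{27},\qquad-\frac1{27}\le\alpha_{xz}<0.073.\label{eq:window}
\ee
A weak axial kick thus heats its own direction at least $2.5$ times more than the transverse ones, which is a quantitative form of (i). The anisotropy is not limited to weak kicks. For $\eta\le1$ we find
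\be
\begin{aligned}
z\text{-kick:}\quad&T_z-T_\perp=\tfrac34\gamma\eta^2(1+\epsilon_z),&&|\epsilon_z|\le0.92\,\eta^2,\\
x\text{-kick:}\quad&T_\perp-T_z=\tfrac38\gamma\eta^2(1+\epsilon_x),&&|\epsilon_x|\le1.12\,\eta^2.
\end{aligned}\label{eq:finite}
\ee
Both differences are strictly positive for $0<\eta\le0.94$, in particular in the quadrupole.

The upper bound cannot be improved appreciably. For all sufficiently large $\lambda$ we have $\gamma>0.5818$, and hence
\be
0.402<\alpha_{zz}\le0.408,\qquad-0.038\le\alpha_{xz}<-0.034.\label{eq:flat}
\ee
The quadrupole appears to be close to the bound as well. The value $\Theta_{xz}=-0.05$ simulated in ref.~\cite{Lau} corresponds to $\gamma\simeq0.54$ and $\alpha_{zz}\simeq0.38$, about $6\%$ below $11/27$.

Lastly, we show that
\be
\lim_{\lambda\to\infty}\gamma_\perp=\lim_{\lambda\to1,\,\lambda\ne1}\gamma_\perp=0,\qquad\lim_{\lambda\to1}\gamma=\frac{11}{45}.\label{eq:plane}
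\ee
Since $|T_x-T_y|=|\av{g\overline C}|\le\sqrt{\gamma_\perp}\,e^{\eta^2/2}$, property (ii) holds in both limits for any kick strength. Near the spherical trap $\alpha_{xx}$ and $\alpha_{yx}$ both tend to $17/120$, whereas at $\lambda=1$ they equal $7/30$ and $1/20$ \cite{Lau}. The cross coefficient $\alpha_{xz}$ tends to $1/20$ there, and so has opposite signs in the two limits. The near decoupling seen at $\lambda=2$ is therefore not a general property of linear traps.

We now derive these statements, and extend the bounds to the displaced-trap excitation of ref.~\cite{Suchet}.

\subsection{Upper bound}
Adding a total time derivative to an observable changes its norm but not its time average. This freedom underlies the auxiliary-function method for bounding averages \cite{Tobasco}. By eq.~(\ref{eq:virial}), the function $B'=V(u_z^2-1/3)$ has the same time average as $B$. Using $\av{(u_z^2-1/3)^2}=4/45$, $\av{p^4}=15$ and $\av{V^2}=12$, we find
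\be
\|B\|^2=4/3,\qquad\|B'\|^2=16/15,\qquad\av{BB'}=0.
\ee
The combination $B_+=\frac49B+\frac59B'$ therefore satisfies
\be
\overline{B_+}=\overline B,\qquad\|B_+\|^2=16/27.
\ee
A projection cannot increase the norm, so $\gamma\le\gamma_+$.

Moreover $\av{\overline BB_+}=\gamma$. As in the hypercircle method \cite{Prager}, this locates the unknown function $\overline B$ itself:
\be
\overline B=\frac\gamma{\gamma_+}B_++N,\qquad
\|N\|=\zeta\equiv\sqrt{\gamma\left(1-\frac\gamma{\gamma_+}\right)}.\label{eq:circle}
\ee
In particular, any $R$ orthogonal to $B_+$ obeys
\be
|\av{\overline BR}|\le\zeta\,\|R\|.\label{eq:rest}
\ee

\subsection{Lower bound}
Let $J\geq0$ be a function such that $j=J/E^{3/2}$ is bounded and scale invariant. We define
\be
Q=E\,(j-\av j),\qquad\kappa=\frac{\av{p_z^2J}}{\av J},\qquad r=\frac{\av{j^2}}{\av j^2}.
\ee
The function $Q$ is orthogonal to all functions of $E$. Equation~(\ref{eq:moments}) gives $\av{E^2}=99/4$, $\av{E^{5/2}}=6\av{E^{3/2}}$ and $\av{p_z^2E}=11/2$, from which
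\be
\|Q\|^2=\tfrac{99}4(r-1)\av j^2,\quad\av{p_z^2Q}=\tfrac{11}8(3\kappa-4)\av j.\label{eq:Q}
\ee
By eq.~(\ref{eq:split}), $\av{\overline BQ}=\av{p_z^2\overline Q}$. If $J$ is conserved, then $\overline Q=Q$, and the Cauchy-Schwarz inequality yields the Mazur bound
\be
\gamma\ge\frac{11\,(3\kappa-4)^2}{144\,(r-1)}.\label{eq:mazur}
\ee

We choose $J=|L_z|=\rho|p_\phi|$, where $p_\phi$ is the azimuthal component of $\bm p$. This is independent of $p_z$, so $\kappa=1$. Its moments are $\av J=\frac34\sqrt{2\pi}$ and $\av{J^2}=8$. Dividing by $\av{E^{3/2}}=128/(7\sqrt\pi)$ and $\av{E^3}=1287/8$ gives
\be
\av j=\frac{21\sqrt2\,\pi}{512},\quad\av{j^2}=\frac{64}{1287},\quad r=1.49752\ldots
\ee
The right-hand side of eq.~(\ref{eq:mazur}) is then $\gamma_-=0.1535\ldots$, which completes the proof of eq.~(\ref{eq:main}).

\subsection{Finite kicks and Gaussian profiles}
For any kick, $T_z-T_\perp=\frac32\av{g\overline B}$. The symmetries of $\overline B$ allow us to replace $g$ by its average over $\bm p\to-\bm p$ and over rotations about $\bm z$. For kicks along $\bm z$ and $\bm x$, this average is respectively
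\be
\begin{aligned}
e^{-\eta^2/2}\cosh(\eta p_z)&=1+\tfrac12\eta^2(p_z^2-1)+R_z,\\
e^{-\eta^2/2}I_0(\eta p_\perp)&=1+\tfrac14\eta^2(p_\perp^2-2)+R_x,
\end{aligned}
\ee
where $I_0$ is the modified Bessel function. The explicit terms contribute $\gamma\eta^2/2$ and $-\gamma\eta^2/4$ to $\av{g\overline B}$. The remainders contain only Hermite polynomials in $\bm p$ of degree four or more, and are thus orthogonal to $B_+$. For $\eta\le1$ their norms obey
\be
\begin{aligned}
\|R_z\|^2&=\cosh\eta^2-1-\eta^4/2\le0.0431\,\eta^8,\\
\|R_x\|^2&=I_0(\eta^2)-1-\eta^4/4\le0.0161\,\eta^8.
\end{aligned}
\ee
Equation~(\ref{eq:finite}) now follows from eq.~(\ref{eq:rest}), since $\zeta/\gamma\le(1/\gamma_--1/\gamma_+)^{1/2}<2.2$. In the flat traps of eq.~(\ref{eq:flat}), $\zeta<0.103$. An axial kick then gives $T_\perp-1\le-0.034\,\eta^2+0.011\,\eta^4$, so the transverse cooling persists up to $\eta=1$.

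The same decomposition bears on the question of the Gaussian profiles. Since $\overline{p_z}=0$, the steady state after an axial kick is
\be
\overline g=1+\frac{\eta^2}2\left[\frac{2E}9-1+\frac\gamma{\gamma_+}B_++N\right]+O(\eta^3).
\ee
Let $n_0(\bm p)$ and $n(\bm p)$ be the thermal and final momentum distributions, and $n_G$ the Gaussian with temperatures $T_i$. Averaged over positions, the terms other than $N$ give $1+\frac12\eta^2\sum_i\alpha_{iz}(p_i^2-1)$, which is $n_G/n_0$ to this order. Averaging cannot increase the norm of $N$, so
\be
\left[\int\frac{(n-n_G)^2}{n_0}\,d^3\bm p\right]^{1/2}\le\frac{\zeta\eta^2}2+O(\eta^3).\label{eq:gauss}
\ee
A trap close to the upper bound must therefore produce nearly Gaussian profiles. For flat traps the leading term is below $0.052\,\eta^2$, while the same distance between $n_G$ and $n_0$ exceeds $0.28\,\eta^2$.

\subsection{Displaced trap}
The prediction $\Delta T_z=\eta^2/2$ of ref.~\cite{Suchet} concerns a slightly different excitation, in which the center of the quadrupole is moved far along $\bm z$ for a short time $\tau$. As in that work, we keep the leading order in $\tau$. An atom then receives the impulse $\tau(2\hat{\bm z}+\nabla V)=\eta\,\bm e$, where $\eta=2\tau$ is the mean impulse and
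\be
\bm e=\hat{\bm z}+\bm v,\qquad\bm v=(u_x/2,\,u_y/2,\,u_z).
\ee
Hence $g=\exp(\eta\,\bm e\cdot\bm p-\eta^2e^2/2)$ and $\Delta E=3\eta^2/4$. Writing $\Delta T_{z,\perp}\simeq\alpha_{z,\perp}\eta^2$ and $W=(\bm e\cdot\bm p)^2-e^2$, we obtain
\be
\alpha_z=\tfrac16+\tfrac12\av{\overline BW},\qquad\alpha_\perp=\tfrac16-\tfrac14\av{\overline BW}.
\ee
The terms of $W$ that are odd under reflection in the plane $z=0$ do not contribute. The others sum to $\frac54B+\frac12(p^2-3)+R$, with
\be
R=\sum_{i,k}\left(v_iv_k-\av{v_iv_k}\right)(p_ip_k-\delta_{ik}).
\ee
This function is orthogonal to $B_+$. From $\av{v^4}=3/10$ and $\sum_i\av{v_i^2}^2=1/8$ we get $\|R\|^2=7/20$. Equation~(\ref{eq:rest}), maximized over $\gamma$, gives
\be
\av{\overline BW}\le\tfrac54\gamma+\zeta\|R\|<0.806 .
\ee

For the lower bound we write $\overline B=B_-+D$, where $B_-$ is the projection of $\overline B$ on the function $Q$ built from $|L_z|$. Then $\|B_-\|^2=\gamma_-$. The remainder $D$ is conserved and orthogonal to $Q$ and to functions of $E$, so
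\be
\av{DW}=\tfrac54\|D\|^2+\av{DR}\ge-\|R\|^2/5=-0.07.
\ee
The vector $\bm e$ has no azimuthal component, and the calculation leading to eq.~(\ref{eq:Q}) gives
\be
\av{WQ}=-\tfrac38\av{e^2j}-\av{e^2}\av j=-\tfrac{261}{128}\av j.
\ee
Here we used $\av{e^2}=3/2$ and $\av{e^2j}=\frac{23}{16}\av j$, the factor $j$ weighting the direction $\bm u$ by $(1-u_z^2)^{1/2}$. Comparison with $\av{\overline BQ}=-\frac{11}8\av j$ shows that $\av{B_-W}=\frac{261}{176}\gamma_->0.227$. Altogether,
\be
0.245<\alpha_z<0.570,\qquad-0.035<\alpha_\perp<0.128 .
\ee
These bounds use neither (i) nor (ii). They enclose the values $0.52$ and $-0.006$ simulated in ref.~\cite{Suchet} for finite displacements.

\subsection{Flat traps}
For $\lambda\gg1$ the axial motion is fast, which leads to the planar description of ref.~\cite{Lau}. At fixed $\rho$ and axial energy $U=p_z^2/2+V$, the axial action is
\be
J=\frac1{2\pi}\oint p_z\,d\xi_z=\frac2\pi\int_\rho^U\frac{\sqrt{s^2-\rho^2}}{\sqrt{2(U-s)}}\,ds.
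\ee
Euler's integral gives $J=(U-\rho)\sqrt{(U+\rho)/2}\,F(\frac12,-\frac12;2;a)$, where $F$ is the hypergeometric function and $a=(U-\rho)/(U+\rho)$. The quadratic transformation $F(\frac12,-\frac12;2;a)=(1+a)^{-1/2}F(\frac14,\frac34;2;4a/(1+a)^2)$ \cite{NIST} then yields
\be
J=\tfrac12U^{3/2}\psi(w),\qquad\psi(w)=wF(\tfrac14,\tfrac34;2;w),\label{eq:J}
\ee
with $w=1-\rho^2/U^2$. We first show that $J$ may be used in the Mazur bound, and then evaluate that bound.

We rely on Arnold's theorems on the perpetual stability of actions for analytic Hamiltonians with two degrees of freedom \cite{Arnold,AKN}. They cover two situations. The first is an $O(\epsilon)$ perturbation of an integrable Hamiltonian $H_0(J_1,J_2)$. The second is a system with one fast and one slow degree of freedom, whose time scales have a ratio $O(\epsilon)$ and whose frozen fast orbits and averaged slow orbits are closed. In that case $H_0$ is the averaged Hamiltonian in action variables. Suppose that, at the initial actions, the Hessian of $H_0$ does not vanish on the tangent to its level curve. Then $\sup_t|J_i(t)-J_i(0)|\to0$ as $\epsilon\to0$, locally uniformly in the initial condition.

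At fixed $\ell=|L_z|>0$, our system is of the second type with $\epsilon=1/\lambda$. Its averaged Hamiltonian is $p_\rho^2/2+\ell^2/2\rho^2+U(J,\rho)$. The region $p_z^2/2+V\le U$ is convex in $(\rho,U,\xi_z,p_z)$. By the Brunn-Minkowski inequality $\sqrt J$ is then concave in $(\rho,U)$, so $U$ is convex in $\rho$ at fixed $J$. The radial potential thus has a single non-degenerate minimum, and $H_0$ is analytic in $\ell$, $J$ and the radial action $J_\rho$.

Equation~(\ref{eq:J}) gives $U=\rho+J\rho^{-1/2}-\frac3{16}J^2\rho^{-2}+O(J^3)$. The usual anharmonic-oscillator expansion about the circular orbit then reads
\be
\begin{aligned}
H_0={}&\tfrac32\ell^{2/3}+\ell^{-1/3}(\sqrt3J_\rho+J)\\
&-\ell^{-4/3}\left(\tfrac5{12}J_\rho^2+\tfrac{5\sqrt3}{24}J_\rho J+\tfrac{11}{48}J^2\right)+\ldots
\end{aligned}\label{eq:normal}
\ee
At $\ell=1$, on the tangent $(J_\rho,J)=(1,-\sqrt3)$, the quadratic terms equal $-23/48\neq0$. By analyticity, Arnold's condition holds almost everywhere. Dominated convergence gives $\|\overline Q-Q\|\to0$, so that eq.~(\ref{eq:mazur}) bounds $\liminf\gamma$ as $\lambda\to\infty$.

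It remains to compute $\kappa$ and $r$. The thermal weight of $(\rho,J)$ is $e^{-U}\rho\,d\rho\,dJ$, and the mean of $p_z^2$ over an axial cycle is $J\partial_JU$. An integration by parts in $J$ therefore gives $\kappa=2$. Integrating by parts in the same way in $\av{J^n}$, and using $\rho\,|d\rho|=U^2dw/2$, we find
\be
\av{j^n}=\frac{M_{n+1}}{2^n(n+1)M_1},\qquad r=\frac{4M_1M_3}{3M_2^2},
\ee
where $M_n=\int_0^1\psi^n\,dw$.

These integrals can be bounded by hand. With $\chi=w(1-w)$, the hypergeometric equation reads $\chi\psi''=\frac3{16}\psi$. At $w=1$, $\psi$ equals $\psi_1=8\sqrt2/3\pi$ and $\psi'$ diverges only logarithmically. Multiplying the equation by $w^k$ and integrating, we find that $m_k=\int_0^1w^k\psi\,dw$ obeys
\be
\left[(k+1)(k+2)+\tfrac3{16}\right]m_k=\psi_1+k(k+1)\,m_{k-1}.
\ee
Thus $M_1=m_0\simeq0.548764$, $m_1\simeq0.371386$ and $m_2\simeq0.281332$. The Cauchy-Schwarz inequality gives $M_2\ge3m_1^2>0.41378$.

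The same equation shows that the derivative of
$\chi^2\psi'^2-(\chi^2)'\psi\psi'+[\frac12(\chi^2)''-\frac3{16}\chi]\psi^2$
is $\frac{105}{16}(2w-1)\psi^2$. Consequently
\be
\int_0^1w\psi^2\,dw=\frac{M_2}2+\frac{8\psi_1^2}{105}.
\ee
The series of $\psi$ has positive coefficients, so $\psi\le\psi_1w$. Integrating $(\psi-w)^2(\psi_1w-\psi)\ge0$, we obtain
\be
\begin{aligned}
M_3&\le(\psi_1+2)\left(\frac{M_2}2+\frac{8\psi_1^2}{105}\right)-(2\psi_1+1)m_2+\frac{\psi_1}4\\
&<1.60022\,M_2-0.30528 .
\end{aligned}
\ee
The resulting bound on $M_3/M_2^2$ decreases with $M_2$ for $M_2>0.39$. We may therefore evaluate it at $M_2=0.41378$, which gives $r<1.5251$. Finally,
\be
\liminf_{\lambda\to\infty}\gamma\ge\frac{11}{36\times0.5251}>0.5818,
\ee
and eq.~(\ref{eq:flat}) is proved.

\subsection{Thermalization in the plane}
In both limits of eq.~(\ref{eq:plane}), $\Lv$ is proportional to $\mathcal A+\epsilon\mathcal B$ with $0\ne\epsilon\to0$. For flat traps $\mathcal A=\Lv_\parallel$, $\mathcal B=\Lv_\perp$ and $\epsilon=1/\lambda$. For almost spherical ones $\mathcal A=\Lv_\perp+\Lv_\parallel$, $\mathcal B=\Lv_\parallel$ and $\epsilon=\lambda-1$.

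The functions $\overline C$ are bounded in norm. Along any sequence of values of $\epsilon$, we can thus extract a weak limit $\Phi$. Every smooth $G$ with compact support in $L_z\neq0$ satisfies $\av{\overline C\,(\mathcal A+\epsilon\mathcal B)G}=0$. Hence $\av{\Phi\,\mathcal AG}=0$, and $\Phi$ is conserved by the flow of $\mathcal A$. If in addition $\mathcal AG=0$, dividing by $\epsilon$ gives $\av{\Phi\,\mathcal BG}=0$. In this relation $\mathcal BG$ may be replaced by its average along the flow of $\mathcal A$, so $\Phi$ is conserved by the averaged flow too. We show below that $\Phi$ is then invariant under rotations about $\bm z$. It follows that $\gamma_\perp=\av{\overline CC}\to\av{\Phi C}=0$.

In the flat limit, $\Phi$ depends only on $J$ and on the planar coordinates and momenta. The averaged flow is the planar motion in the potential $U(J,\rho)$ at fixed $J$. The ratio of its radial and azimuthal frequencies is analytic in the actions, and tends to $\sqrt3$ at the circular orbit by eq.~(\ref{eq:normal}). Whether constant or not, this ratio is irrational almost everywhere. Almost every orbit therefore fills its torus, and $\Phi$ is a function of $E$, $L_z$ and $J$.

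The spherical trap is described by eq.~(\ref{eq:normal}) with $J=0$ and $\ell=|\bm L|$, where $\bm L=\bm\xi\times\bm p$. The same argument shows that $\Phi$ is a function of $E$ and $\bm L$. It also shows that, on almost every orbit, the averages of $p_ip_k$ and $\xi_iu_k$ both equal $(E/3)(\delta_{ik}-\nu_i\nu_k)$, with $\bm\nu=\bm L/|\bm L|$. Since $\Lv_\parallel\bm L=(-\xi_yu_z-p_yp_z,\ \xi_xu_z+p_xp_z,\ 0)$, the averaged flow is
\be
\dot{\bm L}=\frac{2E}3\,\nu_z\,\bm\nu\times\hat{\bm z}.
\ee
This is a precession about $\bm z$ at a non-zero rate, and $\Phi$ is again rotation invariant.

We finally determine $\gamma$ in this limit. At $\lambda=1$ the time average of $B$ is $B_0=(E/3)(1/3-\nu_z^2)$, with $\|B_0\|^2=11/45$. Any weak limit of $\overline{B-B_0}$ is conserved by the spherical flow, and so is orthogonal to $B-B_0$. As for $\overline C$, this implies $\|\overline{B-B_0}\|\to0$. At fixed $L_z$, the system is of Arnold's first type, with actions $J_\rho$ and $\ell-|L_z|$. At $\ell=1$, on the tangent $(J_\rho,\delta\ell)=(1,-\sqrt3)$, the quadratic terms of eq.~(\ref{eq:normal}) equal $1/12\ne0$. Hence $|\bm L|$ stays close to its initial value at all times, and $\|\overline{B_0}-B_0\|\to0$. Therefore $\overline B\to B_0$ in norm, which completes the proof of eq.~(\ref{eq:plane}).

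\section{Conclusion}
The anisotropic steady state of trapped Weyl particles can be established without solving their equations of motion. Conservation of angular momentum forces the gas to keep some memory of the kick, even where its orbits are chaotic. The virial theorem limits this memory, and flat traps come within $1.4\%$ of the limit. Being close to the limit in turn implies a small transverse cooling and nearly Gaussian profiles, two features that had been seen in simulations of the quadrupole \cite{Lau}.

Several questions remain open at $\lambda=2$. Our lower bound is about half the simulated value of $\alpha_{zz}$, because it ignores the regular orbits. Accordingly, we have not proved transverse cooling or the equality $T_x=T_y$ at this aspect ratio, and the threshold in $\lambda$ for eq.~(\ref{eq:flat}) is not explicit. Narrowing the window would require quantitative control of the invariant tori of the quadrupole.

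The bounds also extend beyond the situation considered here. The derivation of $\alpha_{zz}\le11/27$ does not use axial symmetry, and applies to each principal axis of a trap with three arbitrary spring constants. Nor is the Boltzmann form of the initial state essential. For a smooth, rapidly decaying distribution $f_0(E)$, a kick $q$ along $j$ produces the second-order change $\frac12q^2(f_0''p_j^2+f_0')$. Since $\overline{p_i^2}/E$ is scale invariant and the density of states is proportional to $E^{7/2}$, integration by parts in $E$ shows that the mean of $p_i^2$ changes by $\alpha_{ij}q^2$, with the same coefficients (\ref{eq:matrix}). The window (\ref{eq:window}) therefore holds unchanged for a semiclassical Fermi gas at any non-zero temperature.

\end{document}
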